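\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ssl}{{\mathfrak{sl}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
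\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The singularities of hypercomplex analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We classify the germs of normal hypercomplex spaces in the sense of Bielawski. Each of them is the real locus of a finite quotient of a complexified hypercomplex manifold, and we determine exactly which group actions occur. We also show that a normal twistor space of any hypercomplex space has only quotient singularities.
\end{abstract}

\maketitle

\thispagestyle{empty}

Singular spaces whose smooth part is a hypercomplex manifold are common. They appear as finite quotients, as hyperk\"ahler quotients by non-free actions, and as Coulomb branches. It is much less clear what structure such a space should carry at its singular points. Bielawski \cite{B} has proposed the following answer: a {\em hypercomplex space} is a real analytic space $X$ whose complexification $\tilde X$ carries a $\oP^1$-family of equivalence relations, extending the foliations defined by the complex structures of $\Reg(X)$. His main result associates such a space to a triholomorphic action of a finite group $G$ on a hypercomplex manifold $M$. It is the real locus $\ol{M/G}$ of $M^\C/G$, where $M^\C$ is a complexification of $M$. In this paper we find the exact range of this construction and prove its converse.
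\par
An earlier notion of a hypercomplex variety is due to Verbitsky \cite{Ver}, who proved that the normalisation of such a variety is smooth. There is also an algebraic approach, due to Joyce \cite{Joyce}. Bielawski's definition was designed to be wider than Verbitsky's, and according to \cite[\S4.2]{B} it also covers many hyperk\"ahler cones. We know of no previous restriction on the singularities which it allows, apart from a bound on their codimension \cite[Cor.~2.5]{B}. Our results are a counterpart of Verbitsky's theorem, with orbifolds in place of manifolds.
\par
We first extend the construction of $\ol{M/G}$ to finite groups which act only on $M^\C$ and are normalised by the real structure. This gives new hypercomplex spaces (\S\ref{example}). We then show that there are no others: {\em a normal germ is hypercomplex if and only if it is the real locus of such a quotient, and the isotropy representation satisfies two explicit conditions} (Theorem \ref{main}).
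\par
For a group acting on $M$ itself we obtain a necessary and sufficient condition for $\ol{M/G}$ to be hypercomplex near $M/G$, valid for all properly discontinuous actions (Theorem \ref{global}). It holds if the stabilisers have odd order, and it always holds in dimension $4$. It fails for $\Sym^3(\oH)$, so that the statement in \cite[\S4.1]{B} needs a correction. Only two of the axioms can fail, and the complex analytic part of our converse uses neither of them.
\par
Our second result does not require $X$ to be normal: {\em a normal twistor space of a hypercomplex space is locally the product of a disc and a quotient singularity} (Corollary \ref{twistor-cor}). Thus a hyperk\"ahler quotient or a Coulomb branch can be a fibre of such a twistor space only if it is a complex orbifold. For cones the conclusion extends to weakly hypercomplex spaces. In particular, contrary to \cite[\S4.2]{B}, the twistor space of the nilpotent cone of a semisimple Lie algebra $\g$ does not yield a hypercomplex space, unless $\g$ is a sum of copies of $\ssl_2(\C)$.
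\par
The second result follows from a theorem on families of sections (Theorem \ref{sections}), which is a local analogue of the characterisation of projective space by Cho, Miyaoka and Shepherd-Barron \cite{CMS,Keb}. From their work we borrow the use of curves whose normal bundle becomes trivial once a point is fixed. We combine it with a local form of the Lefschetz property for families of curves (cf.\ Koll\'ar \cite{Kol}) and, as in Wahl's theorem \cite{Wahl}, we detect smoothness by a vector field. Two recent preprints \cite{FC,LS} show that a normal finite image of a smooth germ is a quotient singularity. This does not cover our situation, since all sections through a given point may be singular points of the parameter space, and we do not use it.
\par
One point of the definition in \cite{B} can be read in two ways. The complexified hypercomplex structure may be required to exist on all of $\Reg(\tilde X)$, as in the introduction of \cite{B} and in \cite[Def.~2.17]{B}, or only near $\Reg(X)$. We adopt the first reading. We need it to show that a normal hypercomplex space is itself locally a finite quotient, and we do not know whether this remains true with the second one. All other results described above are proved for both readings.

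\section{Background material}

\subsection{Analytic spaces\label{ana}}

Complex spaces are assumed to be reduced. If $X$ is a real analytic space with a complexification $(\tilde X,\sigma)$, then $\Reg(X)=X\cap\Reg(\tilde X)$ and $\Sing(X)=X\cap \Sing(\tilde X)$. We call $X$ {\em normal} if $\tilde X$ is normal along $X$. For the following standard facts we refer to \cite{VII,Loj}.
\par
A holomorphic map is finite near any isolated point of a fibre. A finite map $g:W\to Y$ between connected normal spaces of the same dimension is an open branched covering. The symmetric functions of the values of a holomorphic function on the fibres of $g$, counted with multiplicities, are holomorphic on $Y$. In particular there is a trace $\tr_g:g_\ast\sO_W\to\sO_Y$. By a theorem of Grauert and Remmert, a finite unbranched covering of the complement of a nowhere dense analytic subset of $Y$ extends uniquely to a normal branched covering of $Y$. The map $g$ is {\em quasi-\'etale} if it is a local isomorphism outside a set of codimension at least $2$. By purity of the branch locus, it is then unbranched over $\Reg(Y)$.
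\par
A finite group of holomorphic and antiholomorphic automorphisms of a smooth germ is linear in suitable holomorphic coordinates, by Cartan's averaging argument. A quasi-\'etale map $(\C^k,0)\to (Y,y)$ restricts to the universal covering of the germ of $\Reg(Y)$. Hence $(Y,y)\simeq(\C^k/G,0)$, where $G$ is the local fundamental group of $\Reg(Y)$, and every holomorphic or antiholomorphic automorphism of $(Y,y)$ lifts to $(\C^k,0)$; see \cite{Pr}.
\par
A holomorphic vector field on the regular locus of a normal space $Y$ extends to a derivation of $\sO_Y$. Every derivation has a local flow \cite{Kaup}. The flow preserves $\Sing(Y)$, and so the derivation preserves the ideal of $\Sing(Y)$.

\subsection{Hypercomplex manifolds}

Throughout the paper $m=2n$. A {\em $\C$-hypercomplex manifold} is a complex manifold $\tilde M$ of dimension $2m$ with holomorphic endomorphisms $I,J,K$ of $T\tilde M$ which satisfy the quaternionic relations and the following integrability condition. The endomorphisms give a decomposition $T\tilde M=E\otimes\C^2$, and for each line $\zeta\subset\C^2$ the subbundle $F_\zeta=E\otimes\zeta$ must be integrable. Note that $F_\zeta\oplus F_\eta=T\tilde M$ if $\zeta\neq\eta$. An {\em automorphism} of $\tilde M$ is a holomorphic or antiholomorphic diffeomorphism whose differential commutes with $I,J,K$. In the first case it preserves each $F_\zeta$. In the second case it maps $F_\zeta$ to $F_{-1/\bar\zeta}$.
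\par
Let $M$ be a hypercomplex manifold of dimension $4n$ with twistor space $Z_M\simeq M\times S^2$. The sections of $Z_M\to\oP^1$ with normal bundle $\sO(1)^{\oplus m}$ form a $\C$-hypercomplex complexification of $M$; see \cite{Sal} and \cite[\S1]{B}. The evaluation $\ev_\zeta=\ev(\,\cdot\,,\zeta)$ of sections at $\zeta$ is a submersion to the fibre, with kernel $F_\zeta$. Hence $(\ev_\zeta,\ev_\eta)$ is a local biholomorphism for $\zeta\ne\eta$.

\subsection{Hypercomplex spaces\label{hc-spaces}}

We restate \cite[Def.~2.1]{B}, giving a number also to the assumption on $\Sing(X)$.

\begin{definition}\label{def} Let $X$ be a real analytic space of pure dimension $4n$ with a reduced complexification $(\tilde X,\sigma)$. Let $R_\zeta$, $\zeta\in\oP^1$, be equivalence relations on $\tilde X$, whose graphs form a closed analytic subset of $\tilde X\times\tilde X\times\oP^1$. Consider the conditions:
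\begin{enumerate}[label=(\roman*)]
\item[(0)] $\Sing(X)$ is nowhere dense in $X$;
\item $\Reg(\tilde X)$ has a $\C$-hypercomplex structure which complexifies a hypercomplex structure on $\Reg(X)$; the connected components of the $R_\zeta$-classes in $\Reg(\tilde X)$ are the leaves of $F_\zeta$; and $R_\zeta$ is the closure of its restriction to $\Reg(\tilde X)$;
\item each $R_\zeta$-class meets $X$, and it has dimension $m$ at its points in $X$;
\item no point of $\Reg(X)$ is $R_\zeta$-equivalent to a point of $\Sing(X)$;
\item two points which are $R_\zeta$-equivalent for all $\zeta$ are equal;
\item the classes of $R_\zeta\cap R_\eta$ are discrete whenever $\zeta\neq\eta$.
\end{enumerate}
The space $X$ is {\em weakly hypercomplex} if (0)--(iv) hold, and {\em hypercomplex} if (v) holds as well.
\end{definition}

As in \cite[Prop.~2.9]{B}, a class may consist of several leaves. To cover the second reading mentioned in the introduction, we shall also consider the weaker condition
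\begin{enumerate}
\item[(i$'$)] the first two requirements of (i) hold on some neighbourhood of $\Reg(X)$ in $\Reg(\tilde X)$.
\end{enumerate}
\par
A {\em twistor space} for $X$ is a complex space $Z$ with holomorphic surjections $\pi:Z\to\oP^1$ and $f:\tilde X\times\oP^1\to Z$, such that $\pi(f(y,\zeta))=\zeta$ and the fibres of $f_\zeta=f(\,\cdot\,,\zeta)$ are the $R_\zeta$-classes. In \cite[Prop.~2.6 and 2.9]{B} the restriction $\Phi$ of $f$ to $X\times S^2$ is unbranched on $\Reg(X)\times S^2$. We make a weak form of this property part of the definition: for $x$ in a dense subset of $\Reg(X)$, the section $f(x,\cdot\,)$ lies in $\Reg(Z)$ and $f$ is a submersion along $\{x\}\times\oP^1$. The normal bundle of such a section is $E_x\otimes\sO(1)$, and its space of sections is $T_x\tilde X$.

\section{Normal hypercomplex spaces}

\begin{definition} A {\em quotient model} consists of a germ $(\tilde M,o)$ of a $\C$-hypercomplex manifold and a finite group $\hat G$ of its automorphisms, in which the holomorphic elements form a subgroup $G$ of index $2$. The elements of $\hat G\setminus G$ induce an antiholomorphic involution $\sigma$ of $\tilde M/G$. We call $(\tilde M/G)^\sigma$ the {\em real locus} of the model.
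\end{definition}

Let $q:\tilde M\to\tilde M/G$ be the quotient map, and let $X$ be the real locus. The group $G$ acts on $T_o\tilde M=E_o\otimes\C^2$ through the first factor, so the fixed set of any $g\neq1$ has codimension at least $2$. Therefore $q$ is quasi-\'etale, and $q(y)$ is a regular point if and only if the stabiliser $G_y$ is trivial. In particular $\Reg(\tilde M/G)$ is $\C$-hypercomplex and $\Reg(X)$ is hypercomplex.
\par
We call the stabilisers in $G$ of vectors of $E_o$ {\em parabolic subgroups}. We denote by $\sI$ the set of involutions in $\hat G\setminus G$. For $\tau\in\sI$, the fixed set $M_\tau=\Fix(\tau)$ is a hypercomplex manifold with complexification $\tilde M$. The group $G$ need not preserve any $M_\tau$.

\begin{theorem}\label{main} Let $(X,x)$ be a germ of a normal real analytic space with a hypercomplex structure on $\Reg(X)$. It is the germ of a hypercomplex space if and only if it is isomorphic, together with this structure, to the real locus of a quotient model with the following properties:
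\begin{enumerate}[label=\textup{(\Alph*)}]
\item for every $\gamma\in\hat G\setminus G$, the subspace of $T_o\tilde M$ fixed by $\gamma$ is fixed pointwise by some $\tau\in\sI$;
\item for every parabolic subgroup $P$, the group $P\cap\tau P\tau$ is trivial either for all $\tau\in\sI$ or for none.
\end{enumerate}
The model is unique up to isomorphism.
\end{theorem}

We begin with the complex analytic part, which uses only three of the relations.

\begin{proposition}\label{web} Let $\tilde X$ be a normal complex space of pure dimension $2m$ with a $\C$-hypercomplex structure on $\Reg(\tilde X)$. Let $R_0,R_1,R_\infty$ be analytic equivalence relations on $\tilde X$, such that each leaf of $F_\zeta$ lies in an $R_\zeta$-class, and the intersection of any two of them has discrete classes. Suppose that the $R_0$-class and the $R_\infty$-class of a point $x$ have dimension $m$ at $x$. Then $(\tilde X,x)$ is the quotient of a germ of a $\C$-hypercomplex manifold by a finite group of holomorphic automorphisms.
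\end{proposition}

\begin{proof} {\em Step 1: first integrals.} Write $[y]$ for the $R_0$-class of $y$. Choose a holomorphic map $h:(\tilde X,x)\to(\C^m,0)$ such that $x$ is isolated in $[x]\cap h^{-1}(0)$. The map
$$R_0\to\tilde X\times\C^m,\qquad (y,y')\mapsto(y,h(y')),$$
is finite at $(x,x)$. Since classes contain leaves, $R_0$ has dimension at least $3m$ along the diagonal. The target is locally irreducible of dimension $3m$, so this map of germs is surjective. Hence there are a neighbourhood $S\subset\C^N$ of $x$ in $h^{-1}(0)$ and a connected neighbourhood $U$ of $x$ in $\tilde X$, such that $R_0\cap(U\times S)\to U$ is finite and surjective.
\par
Outside a nowhere dense analytic subset of $U$ this is an unbranched covering, of degree $k$ say. By normality, $y\mapsto[y]\cap S$ extends to a holomorphic map $c:U\to\Sym^k(\C^N)$. This map is constant on the leaves of $F_0$ in $U$, so all its fibres have dimension at least $m$ at every point. By continuity $c(y)$ is always supported in $[y]$, so each fibre lies in a class. Thus the fibres have dimension exactly $m$ near $x$. By Remmert's rank theorem \cite[Ch.~V]{Loj}, the image of the germ of $c$ at $x$ is an analytic germ of dimension $m$. Composing $c$ with a finite projection of this germ, we obtain $f_0:(\tilde X,x)\to(\C^m,0)$ such that $df_0$ vanishes on $F_0$ and $f_0^{-1}(0)\subset[x]$. We construct $f_\infty$ in the same way.

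{\em Step 2: a product covering.} The classes of $R_0\cap R_\infty$ are discrete, so $(f_0,f_\infty)$ is finite at $x$. After shrinking $U$, it is a branched covering $U\to D_0\times D_\infty$ of a product of polydiscs. Near a regular point of $U$ there are coordinates $(u,v)\in\C^m\times\C^m$ with $F_0=\ker du$ and $F_\infty=\ker dv$. In these coordinates $f_0=f_0(u)$ and $f_\infty=f_\infty(v)$, and the Jacobian has the form $j_0(u)j_\infty(v)$. Hence every component of the branch divisor is the preimage of a hypersurface in $D_0$ or in $D_\infty$. By purity, the covering is unbranched over a set $(D_0\setminus B_0)\times(D_\infty\setminus B_\infty)$, where each $B_i$ is a hypersurface or empty.
\par
Put $\Pi_i=\pi_1(D_i\setminus B_i)$. The covering corresponds to a subgroup $\Lambda\subset\Pi_0\times\Pi_\infty$ of finite index. Let $Y_i\to D_i$ be the normal branched covering which corresponds to $\Lambda_i=\Lambda\cap\Pi_i$. The subgroup $\Lambda_0\times\Lambda_\infty$ is normal in $\Lambda$. The finite group $\Lambda/(\Lambda_0\times\Lambda_\infty)$ acts diagonally on $W=Y_0\times Y_\infty$, with quotient $q:W\to U$. If $(\alpha,\beta)\in\Lambda$ acts trivially on $Y_0$, then $\alpha\in\Lambda_0$, and consequently $\beta\in\Lambda_\infty$. So the action on $Y_0$ is faithful, and likewise on $Y_\infty$. Therefore fixed sets in $W$ have codimension at least $2$, and $q$ is quasi-\'etale. The $\C$-hypercomplex structure pulls back and extends, by Hartogs' theorem, to $\Reg(W)$. There we have $F_0=TY_\infty$ and $F_\infty=TY_0$.

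{\em Step 3: $W$ is smooth.} Suppose that $a\in\Sing(Y_0)$. Let $v$ be a regular point of $Y_\infty$, with a chart $(V;v_1,\dots,v_m)$ around it. Since $F_1$ is complementary to $TY_0$, the vector fields $\partial/\partial v_i$ lift uniquely to sections $\xi_i$ of $F_1$ over $\Reg(Y_0)\times V$. These extend to $Y_0\times V$. Consider
$$\Psi(w,t)=\exp(t_1\xi_1)\cdots\exp(t_m\xi_m)\,w$$
on a connected neighbourhood of $((a,v),0)$ in $W\times\C^m$. The points $q(w)$ and $q(\Psi(w,t))$ are $R_1$-equivalent when $q(w)$ is regular and $t$ is small enough. Since $R_1$ is analytic and the neighbourhood is irreducible, they are always $R_1$-equivalent. The same argument on $Y_0\times Y_\infty\times Y_\infty$ shows that $q(\{a\}\times Y_\infty)$ lies in one $R_0$-class.
\par
The flows preserve $\Sing(Y_0)\times V$. Hence $\Psi((a,v),t)=(\alpha(t),v+t)$, where $\alpha$ takes values in $\Sing(Y_0)$. As $\dim\Sing(Y_0)<m$, the set $\alpha^{-1}(a)$ has positive dimension at $0$. The points $q(a,v+t)$, $t\in\alpha^{-1}(a)$, then form a non-discrete subset of a class of $R_0\cap R_1$. This is a contradiction, so $Y_0$ is smooth. By symmetry so is $Y_\infty$. It remains to take the germ of $W$ at a point over $x$, together with the stabiliser of that point.
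\end{proof}

We now decide which models satisfy the axioms.

\begin{proposition}\label{models} The real locus of a quotient model is the germ of a hypercomplex space if and only if \textup{(A)} and \textup{(B)} hold. This remains true if \textup{(i)} is replaced by \textup{(i$'$)}.
\end{proposition}

\begin{proof} We choose coordinates in which $\hat G$ is linear. The preimage of the real locus $X$ is the union of the real subspaces $\Fix(\gamma)$, $\gamma\in\hat G\setminus G$. If $y\in\Fix(\gamma)$ and $G_y=1$, then $\gamma^2=1$. Conversely, the points with $G_y=1$ are dense in each real form $M_\tau$. Thus the preimage of the closure of $\Reg(X)$ is $\bigcup_{\tau\in\sI}M_\tau$. A subspace contained in a finite union of subspaces lies in one of them. Therefore (0) is equivalent to (A), which we assume from now on. In particular $\sI\neq\emptyset$.
\par
Let $Z_M$ be the twistor space of one of the $M_\tau$, and let $C_o$ be the section corresponding to $o$. The germ of $Z_M$ along $C_o$ is the local leaf space of the foliation of $\tilde M\times\oP^1$ given by the $F_\zeta$. Hence $\hat G$ acts on this germ, and $\ev:\tilde M\times\oP^1\to Z_M$ is equivariant, where $\hat G\setminus G$ acts on $\oP^1$ by the antipodal map. Since $\oP^1$ is compact, we can choose invariant representatives so small that:
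\begin{itemize}
\item $\ev:M_\tau\times S^2\to Z_M$ is an open embedding for each $\tau\in\sI$;
\item $(\ev_\zeta,\ev_{-1/\bar\zeta})$ is injective on $\tilde M$ for each $\zeta$;
\item the stabiliser in $G$ of each point of $Z_M$ is parabolic.
\end{itemize}
The last property follows by linearising the action at points of $C_o$, where the vertical tangent space is isomorphic to $E_o$. This also shows that each parabolic subgroup is the stabiliser of points in the fibre over $0$ which are arbitrarily close to $C_o$.
\par
For $y\in M_\tau$ we have $\ev_{-1/\bar\zeta}(y)=\tau\ev_\zeta(y)$. The second property therefore gives, for every $\zeta$,
\begin{equation}\label{stab} G_y=P\cap\tau P\tau,\quad\text{where $P$ is the stabiliser of $\ev_\zeta(y)$ in $G$.}\end{equation}
\par
Suppose that $X$ is hypercomplex, possibly with (i$'$) in place of (i). In a product chart for $F_0$ around $o$, the pairs of points on a common plaque form a connected manifold. The pairs with $R_0$-equivalent images form an analytic subset of it, which has interior points by (i$'$). Hence any two points on a plaque have $R_0$-equivalent images. Now let $P$ be parabolic and $\tau,\tau'\in\sI$. Choose a point $z$ over $0\in\oP^1$, close to $C_o$, with stabiliser $P$. There are $y\in M_\tau$ and $y'\in M_{\tau'}$, close to $o$, with $\ev_0(y)=\ev_0(y')=z$. They lie on a common plaque. By (iii), $q(y)$ and $q(y')$ are both regular or both singular, and \eqref{stab} yields (B).
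\par
Conversely, assume (B). Replace $Z_M$ by the union of the open sets $\ev(M_\tau\times S^2)$, and $\tilde M$ by the open set of points whose sections lie in this union. Both sets are $\hat G$-invariant, and the $M_\tau$ are unchanged. Define the $R_\zeta$-classes to be the fibres of the map $\tilde M/G\to Z_M/G$ induced by $\ev_\zeta$. Then every class meets $X$.
\par
The preimage of a class in $\tilde M$ is a locally finite union of fibres of the submersion $\ev_\zeta$. This gives (ii) and the description of the classes in (i). Both projections from $\{(y,y');\ \ev_\zeta(y)=\ev_\zeta(y')\}$ to $\tilde M$ are submersions, so the pairs with $G_y=G_{y'}=1$ are dense in this set. This completes (i). Condition (v) holds because $(\ev_\zeta,\ev_\eta)$ is a local biholomorphism. If $q(y)$ and $q(y')$ are $R_\zeta$-equivalent for all $\zeta$, then there is one $g\in G$ such that the sections of $y$ and $gy'$ agree for infinitely many $\zeta$. Hence $y=gy'$, which proves (iv). Finally, by (A), two $R_\zeta$-equivalent points of $X$ lift to points $y\in M_\tau$ and $y'\in M_{\tau'}$ with $\ev_\zeta(y)=\ev_\zeta(y')$. So (iii) follows from \eqref{stab} and (B).
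\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $X$ be normal and hypercomplex. By (i), (ii) and (v), Proposition \ref{web} applies and gives $(\tilde X,x)\simeq(\tilde M/G,o)$. The quotient map is quasi-\'etale. By \S\ref{ana}, it is determined by $(\tilde X,x)$, and $\sigma$ lifts to $\tilde M$. Let $\hat G$ consist of all lifts of the identity and of $\sigma$. The involution $\sigma$ commutes with $I,J,K$ near $\Reg(X)$. By (0) and the identity theorem, it does so on the regular locus of a connected neighbourhood of $x$ in $\tilde X$. Thus $(\tilde M,o,\hat G)$ is a quotient model with real locus $(X,x)$, and it is the only one. The theorem now follows from Proposition \ref{models}.
\end{proof}

\section{Twistor spaces}

If $X$ is not normal, or if only (i$'$) is assumed, then $I,J,K$ may have poles along a hypersurface in the normalisation of $\tilde X$, and Step 2 above breaks down. We shall show that the twistor space is an orbifold nevertheless.
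\par
Let $Z$ and $H$ be connected normal complex spaces of dimensions $m+1$ and $2m$. Let $\pi:Z\to\oP^1$ be holomorphic, and let $f:H\times\oP^1\to Z$ be a holomorphic family of sections of $\pi$. We call $t\in\Reg(H)$ {\em good} if the section $f(t,\cdot\,)$ lies in $\Reg(Z)$, its normal bundle $N_t$ is isomorphic to $\sO(1)^{\oplus m}$, and the natural map $T_tH\to H^0(N_t)$ is bijective. We identify $N_t$ with $\ker d\pi$ along the section.
\par
The set of $t$ whose section meets $\Sing(Z)$ is analytic, by the proper mapping theorem. On its complement in $\Reg(H)$, the remaining conditions fail on an analytic subset. Thus, if there is one good point, then the good points form a dense open set, whose complement is a countable union of submanifolds of dimension less than $2m$.

\begin{theorem}\label{sections} Suppose that $H$ has a good point. Let $p\in\pi^{-1}(0)$, and suppose that $f_0^{-1}(p)$ has an irreducible component $L$ of dimension $m$ such that $f(L\times\oP^1)$ has interior points in $Z$. Then there are a finite group $G\subset{\rm GL}_m(\C)$ and an isomorphism
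$$(Z,p)\simeq\bigl((\C^m/G)\times\C,0\bigr)$$
under which $\pi$ becomes the projection onto $\C$.
\end{theorem}

\begin{corollary}\label{twistor-cor} Let $X$ be a hypercomplex space or, more generally, let $X$ satisfy \textup{(0), (i$'$), (ii)} and \textup{(v)}. Let $Z$ be a locally irreducible twistor space for $X$. Then the normalisation of $Z$ is locally isomorphic, over $\oP^1$, to the product of a quotient singularity and a disc.
\end{corollary}

\begin{proof} The normalisation $Z^\nu\to Z$ is bijective. Let $p\in Z^\nu$, and choose the coordinate on $\oP^1$ so that $\pi(p)=0$. By (ii), $p$ lies on the section of a point $x\in X$. By (0) and the definition of a twistor space, some irreducible component of $\tilde X$ through $x$ contains a good point. Let $H$ be its normalisation. Then $f$ lifts to a map from $H\times\oP^1$ to the component of $Z^\nu$ containing $p$. Any irreducible component $L$ of $f_0^{-1}(p)$ has dimension at least $m$. By (v), the restriction of $f$ to $L\times(\oP^1\setminus\{0\})$ has discrete fibres. Hence $\dim L=m$ and the image has interior points. Theorem \ref{sections} applies.
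\end{proof}

The rest of this section is the proof of Theorem \ref{sections}. We lift $f$ to as large a finite covering of $(Z,p)$ as possible. On this covering we average the velocities of the sections. The result is a vector field which cannot be tangent to the singular locus, unless that locus is empty.

\subsection{Preparations}

We shall repeatedly replace $L$ by a nonempty open subset, and a disc $\Delta\subset\C$ centred at $0$ by a smaller one. We write $\Delta^\ast=\Delta\setminus\{0\}$.
\par
Consider the set of points of $\Reg(L)\times\oP^1$ at which $f|_{L\times\oP^1}$ is not a local biholomorphism into $\Reg(Z)$. It is analytic, and it is nowhere dense by Sard's theorem. One of its components is $\Reg(L)\times\{0\}$, and near a general point of this component there are no others. We may therefore assume that $L$ is a polydisc with coordinates $b=(b_1,\dots,b_m)$, that $L$ is open in $f_0^{-1}(p)$, and that
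\begin{equation}\label{etale} f:L\times\Delta^\ast\to\Reg(Z)\quad\text{is a local biholomorphism.}\end{equation}
We may also assume that the coordinates extend to a holomorphic map $h$ from a neighbourhood of $L$ in $H$ to $\C^m$. By \eqref{etale}, the vectors
$$e_i(b,\zeta)=\frac1\zeta\,\frac{\partial f}{\partial b_i}(b,\zeta),\qquad i=1,\dots,m,$$
form a basis of $\ker d\pi$ at $f(b,\zeta)$ whenever $\zeta\in\Delta^\ast$. We first approximate this frame by frames which do not degenerate at $\zeta=0$.

\begin{lemma}\label{frames} After shrinking $L$, the following holds. Let $b\in L$, and let $\Omega$ be a dense open subset of a neighbourhood of $b$ in $H$. Then there are good points $t_j\in\Omega$ converging to $b$, and holomorphic frames $e_1^j,\dots,e_m^j$ of $N_{t_j}$ over $\C$, such that $e_i^j\to e_i(b,\cdot\,)$ locally uniformly on $\Delta^\ast$.
\end{lemma}

\begin{proof} Choose a finite map $\kappa:(\pi^{-1}(0),p)\to(\C^m,0)$. Near a point of $L$, the map $(\kappa\circ f_0,h)$ is a branched covering of a product $D\times D'$ of polydiscs, and the preimage of $\{0\}\times D'$ is open in $L$. The image of the points which are not good has measure zero. By Fubini's theorem, there is a line $\ell\subset\C^m$ through $0$ such that this image meets $(\ell\cap D)\times D'$ in a set of measure zero. The preimage $S$ of $(\ell\cap D)\times D'$ has pure dimension $m+1$, and the good points are dense in it.
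\par
The normalisation of $S$ is smooth at a general point of the preimage of $L$, which is a hypersurface. Near such a point it has coordinates $(b,u)$, in which $h=b$ and the linear coordinate of $\ell$ is a power of $u$. After shrinking $L$, we thus obtain a holomorphic map $\psi(b,u)$ to $H$, defined for $b\in L$ and small $u\in\C$. It satisfies $\psi(b,0)=b$, and $\psi(b,u)$ is good for a dense set of $(b,u)$. Moreover $\kappa\circ f_0\circ\psi$ does not depend on $b$. Since $\kappa$ is finite, neither does $f_0\circ\psi$.
\par
Take good points $t_j=\psi(b^j,u^j)$ with $(b^j,u^j)\to(b,0)$. The vectors $\partial\psi/\partial b_i\in T_{t_j}H$ lie in $\ker df_0$, so they define sections of $N_{t_j}$ which vanish at $\zeta=0$. On $\Delta^\ast$ these sections converge to $\zeta e_i(b,\zeta)$. Hence they are linearly independent for large $j$. Since $N_{t_j}(-1)$ is trivial, division by $\zeta$ turns them into a frame over $\C$. Finally, $\ker df_0$ is a vector bundle on the open set of good points. We can therefore move $t_j$ into $\Omega$, changing the frame as little as we like on compact sets.
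\end{proof}

Next we construct the covering. For $b\in L$, let $\sO_b$ be the local ring of $H\times\C$ at $(b,0)$. The map $(f,h)$ to $Z\times\C^m$ is finite at $(b,0)$. Hence it is open there, and $f^\ast:\sO_{Z,p}\to\sO_b$ is injective. After shrinking $L$, the local degrees of $(f,h)$ at these points are bounded. Consider all factorisations
$$(H\times\C,(b,0))\xrightarrow{\ f'\ }(Z',p')\xrightarrow{\ \rho\ }(Z,p),\qquad b\in L,$$
of $f$, with $Z'$ normal and $\rho$ finite and surjective. Since $(f,h)$ factors through $Z'\times\C^m$, the degree of $\rho$ is bounded. We choose $b$ and the factorisation so that this degree is maximal. We then shrink $L$ around $b$, and also $\Delta$, so that $f'$ is defined near $L\times\Delta$ and $f'(L\times\{0\})=\{p'\}$. Now
\begin{equation}\label{closed}\sO_{Z',p'}\ \text{is integrally closed in $\sO_b$ for every $b\in L$.}\end{equation}
Indeed, an integral element outside $\sO_{Z',p'}$ generates a finite extension of degree greater than $1$. Its normalisation lies in the normal ring $\sO_b$, and it gives a factorisation of larger degree.
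\par
Suppose that $(t,\zeta)$ is in the domain of $f'$, and that either $t$ is good or $(t,\zeta)\in L\times\Delta^\ast$. Then $f$ has a local section through $(t,\zeta)$, and so $\rho$ has one through $f'(t,\zeta)$. As $Z'$ is locally irreducible,
\begin{equation}\label{rho}\rho\ \text{is a local isomorphism at $f'(t,\zeta)$.}\end{equation}
Therefore \eqref{etale} holds for $f'$, and so does Lemma \ref{frames}, with frames over any disc relatively compact in $\Delta$.

\subsection{Smoothness of the covering}

\begin{proposition}\label{smooth} The germ $(Z',p')$ is smooth.
\end{proposition}

\begin{proof} In this proof we drop the primes. Suppose that $p$ is singular, and let $\mathfrak a\subset\sO_{Z,p}$ be the ideal of $\Sing(Z)$. Pull back a finite set of generators of $\mathfrak a$ to $L\times\Delta$, and let $k$ be the least of their orders of vanishing along $L\times\{0\}$. Then $k\geq1$, and $k$ is finite by \eqref{etale}. We can choose a generator $\phi$ and a point $s\in L$ such that
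\begin{equation}\label{order}\phi(f(b,\zeta))=\zeta^ka(b,\zeta),\qquad a(s,0)\neq0,\end{equation}
with $a$ holomorphic. Every element of $\mathfrak a$ vanishes to order at least $k$ along the arc $f(s,\cdot\,)$.

{\em Step 1: a vector field.} Let $Y$ be the normalisation of an irreducible component of the germ of $h^{-1}(h(s))$ at $s$. We denote its base point again by $s$. We have $\dim Y\geq m$, and the map $Y\times\C\to Z$ induced by $f$ is finite at $(s,0)$. So $\dim Y=m$, and we obtain a branched covering $g:W\to U$, of degree $d$ say. Here $W$ is a neighbourhood of $(s,0)$ in $Y\times\C$, $U$ is a neighbourhood of $p$, and $g^{-1}(p)=\{(s,0)\}$.
\par
We may assume that there is a holomorphic function $\theta$ on $W$ whose germ generates the extension of the fraction fields of the local rings. Its characteristic polynomial $\Theta\in\sO_{Z,p}[\lambda]$ is irreducible. Let $B\subset U$ be the union of $\Sing(U)$ and the zero set of the discriminant of $\Theta$. Over $U\setminus B$ the map $g$ is unbranched. We shrink $L$ around $s$, and also $\Delta$, so that $f(L\times\Delta)\subset U$ and $\{s\}\times\Delta\subset W$.
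\par
The formula
$$V(\varphi)=\frac1d\tr_g\Bigl(\frac{\partial(\varphi\circ g)}{\partial\zeta}\Bigr)$$
defines a derivation of $\sO_{Z,p}$. For $y\in g^{-1}(\Reg(U))$ put $\xi(y)=\frac{\partial g}{\partial\zeta}(y)\in T_{g(y)}Z$. At a regular point $z$, the value of $V$ is the mean of the vectors $\xi(y)$, $y\in g^{-1}(z)$. Note that $d\pi(\xi(y))=\partial/\partial\zeta$.

{\em Step 2: connectedness.} Let $L'$ be the set of $b\in L$ with $f(\{b\}\times\Delta)\not\subset B$. It is dense by \eqref{etale}. Fix $b\in L'$, and let $\epsilon$ be so small that $f(b,\zeta)\in U\setminus B$ for $0<|\zeta|\leq\epsilon$. We claim that the curve
$$\Sigma_t=\{(\zeta,y)\in\C\times W;\ |\zeta|\leq\epsilon,\ g(y)=f(t,\zeta)\}$$
is connected for all $t$ in a dense open subset $\Omega$ of a neighbourhood of $b$ in $H$.
\par
Choose a small contractible neighbourhood $H_b$ of $b$ and a thin annulus $A$ around the circle $|\zeta|=\epsilon$, with $f(H_b\times A)\subset U\setminus B$. Then $g$ pulls back to an unbranched covering of $H_b\times A$. Its components correspond bijectively to those of its restriction to any $\{t\}\times A$. Let $Q$ be a union of some, but not all, of these components. Let $\Theta_Q(t,\zeta,\lambda)$ be the product of the $\lambda-\theta(y)$ over the points $y$ of $Q$ above $(t,\zeta)$. The coefficients of this polynomial are holomorphic on $H_b\times A$. Let $H_Q$ be the set of $t\in H_b$ for which they extend holomorphically to the disc. This set is analytic, since it is defined by the vanishing of Laurent coefficients.
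\par
Suppose that $\Sigma_t$ is the disjoint union of two nonempty closed sets. Since $g$ is finite and open, each of them covers the whole disc, and it is unbranched away from finitely many points. The symmetric functions of $\theta$ on either of them are bounded, hence holomorphic on the disc. So $t\in H_Q$ for some $Q$. It is therefore enough to show that $H_Q\neq H_b$ for every $Q$. If $H_Q=H_b$, then $\Theta_Q$ extends to a monic polynomial in $\sO_b[\lambda]$ which divides $f^\ast\Theta$. The coefficients of both factors are integral over $\sO_{Z,p}$, so they belong to $\sO_{Z,p}$ by \eqref{closed}. This contradicts the irreducibility of $\Theta$, and the claim is proved.

{\em Step 3: comparison of velocities.} For $(b,\zeta)\in L\times\Delta^\ast$ and $y\in g^{-1}(f(b,\zeta))$, define numbers $w_i(b,y)$ by
$$\xi(y)-\frac{\partial f}{\partial\zeta}(b,\zeta)=\sum_{i=1}^m w_i(b,y)\,e_i(b,\zeta).$$
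Fix $i$. Put $\chi(b,\zeta,\lambda)=\prod_y(\lambda-w_i(b,y))$, where $y$ runs over the fibre with multiplicities, and let $\mu_i(b,\zeta)$ be the mean of the roots. The coefficients of $\chi$ are holomorphic on $L\times\Delta^\ast$. We claim that they extend to $L\times\Delta$, and that
\begin{equation}\label{oneroot}\chi(b,0,\lambda)=(\lambda-\mu_i(b,0))^d.\end{equation}
The Laurent coefficients in $\zeta$ are holomorphic in $b$. So it is enough to prove both assertions for each fixed $b\in L'$.
\par
Take $\epsilon$ and $\Omega$ as in Step 2, and $t_j$ and the frames $e^j$ as in Lemma \ref{frames}. Let $w^j(\zeta,y)$ be the $i$-th coordinate of $\xi(y)-\frac{\partial f}{\partial\zeta}(t_j,\zeta)$ in the frame $e^j(\zeta)$. This is a continuous function on the whole of $\Sigma_{t_j}$, because $t_j$ is good. Let $\chi^j(\zeta,\lambda)$ be its characteristic polynomial. The coefficients of $\chi^j$ are continuous, and holomorphic away from finitely many points, so they are holomorphic on the disc. They converge to the coefficients of $\chi(b,\zeta,\lambda)$ uniformly on compact subsets of $\{0<|\zeta|\leq\epsilon\}$. By the maximum principle, they converge uniformly on the whole disc. Thus $\chi(b,\zeta,\lambda)$ extends to $\zeta=0$.
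\par
Suppose that $\chi(b,0,\lambda)$ has at least two distinct roots, and surround its distinct roots by disjoint open discs. Choose $\epsilon$ so small that all roots of $\chi(b,\zeta,\lambda)$, $|\zeta|\leq\epsilon$, lie in these discs, and repeat the preceding paragraph with this $\epsilon$. For large $j$, the set $w^j(\Sigma_{t_j})$ lies in the union of the discs and meets each of them. This is impossible, because $\Sigma_{t_j}$ is connected. Hence \eqref{oneroot} holds.

{\em Step 4: the contradiction.} For $b=s$, the point $y=(s,\zeta)\in W$ lies in the fibre, and $w_i(s,y)=0$. Thus $\chi(s,\zeta,0)=0$ for all $\zeta$, and \eqref{oneroot} gives $\mu_i(s,0)=0$. This holds for every $i$. By the definitions of $V$ and $\mu_i$,
$$(V\phi)(f(s,\zeta))=\frac{\partial(\phi\circ f)}{\partial\zeta}(s,\zeta)+\sum_{i=1}^m\frac{\mu_i(s,\zeta)}{\zeta}\,\frac{\partial(\phi\circ f)}{\partial b_i}(s,\zeta).$$
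By \eqref{order}, the first term on the right has order exactly $k-1$ at $\zeta=0$, while the sum has order at least $k$. Hence $V\phi\notin\mathfrak a$. But every derivation preserves $\mathfrak a$, by \S\ref{ana}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}] We show that $\rho$ is quasi-\'etale. Otherwise $\rho$ fails to be a local isomorphism along a hypersurface $\{\beta=0\}$ through $p'$ in the manifold $Z'$. Let $b\in L$. By \eqref{rho}, the function $\beta(f'(b,\zeta))$ has an isolated zero at $\zeta=0$. By Hurwitz's theorem, $\beta(f'(t,\zeta))$ has a zero for every $t$ near $b$. For good $t$ this contradicts \eqref{rho}.
\par
It follows from Proposition \ref{smooth} and \S\ref{ana} that $(Z,p)$ is the quotient of $(Z',p')$ by a finite group $G$. The function $\pi\circ\rho$ is $G$-invariant. Its differential at $p'$ is nonzero, since $f'(b,\cdot\,)$ is a section. Choose an invariant complement to this differential in the cotangent space, and lift it equivariantly to the maximal ideal. Together with $\pi\circ\rho$, this gives coordinates $Z'\simeq\C^m\times\C$ in which $G$ acts linearly on the first factor and trivially on the second.
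\end{proof}

\section{An example\label{example}}

Let $\tilde M=\oH^n\otimes_\R\C$, with the flat structure and the complex conjugation $\sigma$. Let $G$ be the group of $k$-th roots of unity, $k\geq 2$, acting by complex scalars. Then $G$ and $\sigma$ generate a dihedral group $\hat G$. All elements of $\hat G\setminus G$ are involutions, and the only parabolic subgroups are $1$ and $G$. Hence (A) and (B) hold. The proof of Proposition \ref{models} applies without any shrinking, and it shows that $X_k=(\tilde M/G)^\sigma$ is a normal hypercomplex space with one singular point. Its twistor space is the quotient of the total space of $\sO(1)^{\oplus m}$ by the scalar action of $G$.
\par
For $k=2$ and $n=1$ this is the example in \cite[\S3]{B}. For $k\geq3$ the character of $G$ on $T_0\tilde M$ is not real. By the uniqueness in Theorem \ref{main}, the germ $(X_k,0)$ does not come from a finite group acting on a germ of a hypercomplex manifold.

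\begin{remark} If $k$ is odd, then $G$ permutes the real forms $M_\tau$ simply transitively, and $X_k$ is homeomorphic to $\oH^n$. Thus the singular point does not disconnect $X_k$ locally, while the finite map $\Phi$ has degree $k$. So \cite[Prop.~2.10]{B}, according to which $\Phi$ would be an isomorphism, needs a further hypothesis.
\end{remark}

\section{Applications}

\subsection{Quotients of hypercomplex manifolds}

Let $M$ be a connected hypercomplex manifold. Let a group $G$, not necessarily finite, act on $M$ effectively, triholomorphically and properly discontinuously. Let $M^\C$ be a connected open neighbourhood of $M$ in the manifold of sections of $Z_M$ with normal bundle $\sO(1)^{\oplus m}$, invariant under $G$ and $\sigma$. The action on $M^\C$ is properly discontinuous, since $\ev_0:M^\C\to M$ is equivariant. Put $\ol{M/G}=(M^\C/G)^\sigma$. We define the $R_\zeta$-classes as the fibres of the map $M^\C/G\to Z_M/G$ induced by $\ev_\zeta$.

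\begin{theorem}\label{global} The space $\ol{M/G}$ always satisfies conditions \textup{(i), (ii), (iv)} and \textup{(v)}. It is a hypercomplex space for some choice of $M^\C$ if and only if, for every $o\in M$, the representation of $G_o$ on $T_oM$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every $g\in G_o$ agrees on $\ker(g^2-1)$ with some $h\in G_o$ such that $h^2=1$;
\item if $P\neq1$ is the stabiliser of a vector and $h\in G_o$ has order $2$, then $P\cap hPh\neq1$.
\end{enumerate}
\end{theorem}

\begin{proof} Every class meets $M/G$, since $\ev_\zeta$ maps $M$ onto the fibre of $Z_M$. The rest of the first statement is checked exactly as in the proof of Proposition \ref{models}; for (iv) note that $G$ is countable.
\par
Near the image of $o$, the space $\ol{M/G}$ is the real locus of the model $(M^\C,o,G_o\times\langle\sigma\rangle)$. Here $\sI=\{h\sigma;\ h^2=1\}$. The fixed subspace of $g\sigma$ in $T_oM\otimes\C$ is $\ker(g-1)\oplus\sqrt{-1}\ker(g+1)$, so (A) becomes (a). The real representations $T_oM$ and $E_o$ are isomorphic, and $P\cap\sigma P\sigma=P$, so (B) becomes (b). By Proposition \ref{models}, both conditions are necessary.
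\par
Conversely, assume (a) and (b). For each $o\in M$ choose a neighbourhood $U_o$ on which $G_o\times\langle\sigma\rangle$ is linear and \eqref{stab} holds. Make it so small that the other elements of $G\times\langle\sigma\rangle$ move it off itself, and that all points of $\ev(U_o\times\oP^1)$ have their stabilisers in $G_o$ and parabolic. Take $M^\C$ inside the union of the translates of the $U_o$. Then (0) holds by (a). By \eqref{stab} and (b), a point of $\ol{M/G}$ represented by $y\in M^\C$ is singular if and only if $\ev_\zeta(y)$ has a nontrivial stabiliser. This depends only on the $R_\zeta$-class, which proves (iii).
\end{proof}

In \cite[\S4.1]{B}, $M^\C$ is a whole component of the space of sections. The necessity of (a) and (b) is local near $M$, so it applies to that choice as well.

\begin{corollary} Suppose that each stabiliser $G_o$ has odd order or acts freely on $T_oM\setminus\{0\}$. Then $\ol{M/G}$ is hypercomplex for a suitable $M^\C$. This is always the case if $\dim M=4$.
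\end{corollary}

\begin{proof} If $G_o$ has odd order, then (b) is empty and $h=1$ works in (a). If $G_o$ acts freely, then $P=G_o$ in (b), and in (a) either $g^2=1$ or $\ker(g^2-1)=0$. In dimension $4$, $G_o$ is a subgroup of $\oH^\ast$, and so it acts freely.
\end{proof}

Each of the two conditions can fail.

\begin{example} Let $G$ be generated by $g={\rm diag}(i,-1)\in{\rm GL}_2(\oH)$. On $\ker(g^2-1)=0\oplus\oH$ the element $g$ acts as $-1$, while $1$ and $g^2$ act trivially. So (a) fails, and $\Sing(\ol{\oH^2/G})$ has interior points. Condition (b) holds, since $G$ is abelian.
\end{example}

\begin{example} Let the symmetric group $S_k$, $k\geq3$, permute the factors of $\oH^k$. Then (b) fails for $P=\langle(12)\rangle$ and $h=(23)$. For $k=3$ the failure of (iii) can be seen directly. The sections of the twistor space of $\oH$ are $u+\zeta v$ with $u,v\in\C^2$. The real structure is $(u,v)\mapsto(-jv,ju)$, where $j$ is the quaternionic structure of $\C^2$. For $u\neq0$, the unordered triples
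$$\{u,\ \zeta ju,\ 0\}\quad\text{and}\quad\{u+\zeta ju,\ 0,\ 0\}$$
are both real, and they have the same value at $\zeta=0$. The first is a regular point of $\Sym^3(\C^4)$, and the second is singular.
\end{example}

\subsection{Cones}

Let $Y$ be a normal irreducible affine variety of dimension $m$, with a $\C^\ast$-action of positive weights, and let $l\geq1$. Following \cite[\S4.2]{B}, we glue two copies of $\C\times Y$ by $(\zeta,y)\mapsto(\zeta^{-1},\zeta^{-l}.y)$ and obtain a normal space $Z_Y\to\oP^1$. The vertex of $Y$ defines the {\em zero section}. For these spaces, condition (v) can be dropped from Corollary \ref{twistor-cor}.

\begin{proposition}\label{cones} Suppose that $Z_Y$ is a twistor space for a weakly hypercomplex space $X$, where \textup{(i$'$)} may replace \textup{(i)}, and that some point of $X$ corresponds to the zero section. Then the vertex of $Y$ is a quotient singularity.
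\end{proposition}

\begin{proof} Let $x\in X$ be this point. As in Corollary \ref{twistor-cor}, let $H$ be the normalisation of a component of $\tilde X$ through $x$ which contains a good point. Let $t_0\in H$ lie over $x$. Embed $Y$ equivariantly in a vector space with weights $k_a>0$. The sections of $Z_Y$ are the polynomial maps $c:\C\to Y$ with $\deg c_a\leq lk_a$. They form an affine cone $\Gamma$.
\par
By (iv), the natural map $\gamma:H\to\Gamma$ is finite at $t_0$. It is a local isomorphism at good points, and these are dense. Hence its image lies in an irreducible component $\Gamma_1$ of dimension $2m$. Since $\Gamma_1$ is a cone, its germ at $0$ is irreducible. So $\gamma$ maps $(H,t_0)$ onto $(\Gamma_1,0)$.
\par
The component $\Gamma_1$ is invariant under the $\C^\ast$-action $c(\zeta)\mapsto\lambda^l.c(\zeta/\lambda)$. As $\lambda\to0$, this section tends to $\zeta^l.y$, where $y$ is the value of $c$ at $\infty$. These values fill an open subset of $Y$. Thus $\Gamma_1$ contains the $m$-dimensional family $\{\zeta^l.y;\ y\in Y\}$. Its members pass through the vertex $p$ of the fibre over $0$, and they fill an open subset of $Z_Y$. The preimage of this family in $H$ has an $m$-dimensional component through $t_0$. By (ii), $f_0^{-1}(p)$ has dimension at most $m$ at $t_0$, so this is a component of $f_0^{-1}(p)$. Theorem \ref{sections} applies.
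\end{proof}

\begin{corollary} Let $\sN$ be the nilpotent cone of a complex semisimple Lie algebra $\g$ which is not a sum of copies of $\ssl_2(\C)$. Then $Z_\sN$ is not a twistor space for any hypercomplex space, nor for any weakly hypercomplex space containing the zero section.
\end{corollary}

\begin{proof} Let $r$ be the rank of $\g$, $\nu$ the number of positive roots, and $\sW$ the Weyl group. By \cite{Kos}, $\sN$ is a normal complete intersection of dimension $2\nu$, cut out by invariants whose degrees have product $|\sW|$, and $\Reg(\sN)$ is the regular orbit. The fundamental group $G$ of this orbit is the centre of the simply connected group with Lie algebra $\g$ \cite{CM}. In particular $|G|\leq2^r$.
\par
By Corollary \ref{twistor-cor} and Proposition \ref{cones}, it is enough to show that the vertex is not a quotient singularity. If it is one, then it has a quasi-\'etale covering $(\C^{2\nu},0)$ with group $G$ \cite{Pr}. A finite cover of the circle of scalings lifts, commutes with $G$, and can be linearised together with $G$. Hence $\C[\sN]=\C[z_1,\dots,z_{2\nu}]^G$ as graded rings, where the $z_i$ have positive rational weights $k_i$. The Kirillov--Kostant form has weight $1$, and its top power pulls back to a volume form on $\C^{2\nu}$. So $\sum k_i=\nu$, and therefore $\prod k_i\leq2^{-2\nu}$. Comparing the leading terms at $1$ of the two Hilbert series gives
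$$|\sW|\,|G|=\prod_{i=1}^{2\nu}k_i^{-1}\geq2^{2\nu}.$$
On the other hand $|\sW|\leq2^\nu$, since an element of $\sW$ is determined by the set of positive roots which it makes negative. It follows that $\nu\leq r$. Thus every positive root is simple, and $\g$ is a sum of copies of $\ssl_2(\C)$.
\end{proof}

\end{document}
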